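\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\cgh}{\mathbb{CGH}}
\newcommand{\cgt}{\mathscr{CG}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A Short Proof of Cartesian Closedness]{Compactly Generated Stacks: A Short Proof of Cartesian Closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Carchedi's theorem that compactly generated stacks form a Cartesian closed and complete bicategory. It rests on one observation: a map from a compact Hausdorff space to such a stack factors through a compact Hausdorff space whose cardinality is bounded in terms of the stack alone. The observation follows from Urysohn's lemma. It takes the place of the classifying spaces, universal bundles and fibrant replacements on which the earlier proofs depend.
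\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof that the stack of maps between any two compactly generated stacks is compactly generated. The proof starts from the definitions and uses only general topology and the formal properties of stacks.

The stack of maps between two stacks always exists. The problem is to present it by a topological groupoid. Ernesto Lupercio and Bernardo Uribe did this for free loop stacks in \cite{LU}. Behrang Noohi did it in \cite{NoohiM} whenever the source is presented by a groupoid with compact object and arrow spaces. In \cite{Car}, David Carchedi refined the open cover topology on compactly generated Hausdorff spaces so that every space is covered by its compact subsets, and he named the presentable stacks for this topology \emph{compactly generated stacks}. His main theorem \cite[Theorem 4.8]{Car} says that they are closed under forming mapping stacks, with no hypothesis on the source or the target.

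We know of two proofs of this theorem, both in \cite{Car}. Both rely on the theory of fibrant topological groupoids, which David Gepner and Andr\'e Henriques developed in \cite{GH} from the universal bundle over the classifying space of a groupoid. We show that a counting argument can be used instead.

\subsection{Why Does a Bound on Cardinality Suffice?}

Suppose that $\X$ and $\Y$ are presented by groupoids $\G$ and $\h$. The obvious candidate for a presentation of $\Map(\Y,\X)$ is the groupoid $\G^{\h}$ of continuous functors. It may have too few objects. For example, there is only one functor from the space $S^1$ to the group $\mathbb{Z}/2$, although the circle has two double covers.

This defect disappears if $\h_0$ is a disjoint union of compact spaces and every map from a compact space to $\X$ lifts to $\G_0$. One would therefore like to take for $\G_0$ the disjoint union of \emph{all} compact spaces mapping to $\X$. These form a proper class, so that is not possible. However, each such map is described by finitely many continuous functions, and it still makes sense after we identify the points that these functions do not distinguish. The resulting quotient has bounded cardinality, so a set of compact spaces is enough.

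\subsection{Organization and Main Results}

Section \ref{sec:review} recalls the definitions. Section \ref{sec:versal} carries out the counting argument. Section \ref{sec:limits} describes morphisms of stacks by continuous functors and recovers \cite[Corollary 4.3]{Car}:

\begin{thm}
Every small weak limit of compactly generated stacks is compactly generated.
\end{thm}

(See Theorem \ref{thm:limits}.)

Section \ref{sec:map} proves the main theorem, without using the previous one:

\begin{thm}
The mapping stack $\Map(\Y,\X)$ is compactly generated for all compactly generated stacks $\X$ and $\Y$.
\end{thm}

(See Theorem \ref{thm:main}.)

Section \ref{sec:comp} compares the argument with the earlier ones and records what it borrows. Appendix \ref{app} states the three general facts about stacks that we quote. No result of \cite{Car}, \cite{GH} or \cite{NoohiM} is assumed.

\section{Topological Groupoids and Their Stacks}\label{sec:review}

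\subsection{Topological Groupoids}

A \textbf{space} is a compactly generated Hausdorff space, so compact spaces are Hausdorff. The category $\cgh$ of spaces is complete and Cartesian closed \cite{Steen}. Open subsets, closed subsets and disjoint unions of spaces are spaces \cite[Section 3.3]{Eng}. All our spaces have small underlying sets.

A \textbf{topological groupoid} $\G=(\G_1\rightrightarrows\G_0)$ is a groupoid object in $\cgh$. We identify it with the presheaf of groupoids
$$S\mapsto\G(S)=\bigl(\Hom(S,\G_1)\rightrightarrows\Hom(S,\G_0)\bigr),$$
and we regard a space as a groupoid with only identity arrows. Products and weak fibered products of topological groupoids are built from limits of spaces, so they are preserved by $\G\mapsto\G(S)$.

Write $\Fun(\h,\G)$ for the groupoid of continuous functors and continuous natural transformations. The functors form a closed subset $E$ of $\G_0^{\h_0}\times\G_1^{\h_1}$, and the transformations form a closed subset of $E\times E\times\G_1^{\h_0}$, since both are defined by pointwise equations. This gives a topological groupoid $\G^{\h}$, and the exponential law in $\cgh$ gives a natural isomorphism
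\begin{equation}\label{eq:exp}
\G^{\h}(S)\cong\Fun(S\times\h,\G).
\end{equation}

\subsection{The Compactly Generated Topology}

\begin{dfn}[{\cite[Definition 3.1]{Car}}]
A family of subsets of a space $S$ is a \textbf{$\cgt$-cover} if every compact $K\subseteq S$ has a finite cover by relatively open sets, each contained in a member of the family.
\end{dfn}

Every open cover of $S$ is a $\cgt$-cover, and so is the family of all compact subsets of $S$. Every $\cgt$-cover of a compact space is refined by a finite open cover. Continuity can be checked on a $\cgt$-cover, so spaces represent sheaves.

From now on, \textbf{stack} means a stack of groupoids on $\cgh$ for these covers. As usual, we suppress the canonical isomorphisms that express compatibility with pullback. The \textbf{mapping stack} of two stacks is given by
$$\Map(\Y,\X)(S)=\Hom(S\times\Y,\X).$$

\subsection{Presentations and Cocycles}\label{sec:cocycles}

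Let $\pi:\G\to\X$ be a morphism from a topological groupoid to a stack. An object of $\X(S)$ \textbf{lifts} if it is isomorphic to $\pi(a)$ for some continuous map $a:S\to\G_0$.

\begin{dfn}
The morphism $\pi$ is a \textbf{presentation} if, for every space $S$,
\begin{itemize}
\item[(P1)] the functor $\G(S)\to\X(S)$ is fully faithful, and
\item[(P2)] every object of $\X(S)$ lifts over each member of some $\cgt$-cover of $S$.
\end{itemize}
A stack is \textbf{compactly generated} if it has a presentation.
\end{dfn}

By fact (A1) of the appendix, these conditions say that $\X$ is the stackification $[\G]_{\cgt}$ of $\G$. Thus our definition agrees with \cite[Definition 4.1]{Car}.

Let $\pi$ be a presentation and let $(U_i)$ be an open cover of $S$. A \textbf{cocycle} on this cover is a family of continuous maps $g_{ij}:U_{ij}=U_i\cap U_j\to\G_1$ such that $g_{ij}g_{jk}$ is defined and equal to $g_{ik}$ on each triple intersection. Then $g_{ii}$ is the identity arrow of a map $a_i:U_i\to\G_0$, and $g_{ij}$ is an arrow from $a_j$ to $a_i$. Gluing the objects $\pi(a_i)$ along the arrows $\pi(g_{ij})$ defines an object of $\X(S)$ up to isomorphism, and this construction commutes with pullback.

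Conversely, if $x\in\X(S)$ admits isomorphisms $\theta_i:\pi(a_i)\to x|_{U_i}$, then by (P1) there is a unique cocycle with $\pi(g_{ij})=\theta_i^{-1}\theta_j$, and this cocycle defines $x$. So by (P2), every object over a compact space is defined by a cocycle on a finite open cover.

\section{Compactly Generated Stacks}

\subsection{Versal Presentations}\label{sec:versal}

\begin{dfn}
A morphism $\pi:\G\to\X$ from a topological groupoid to a stack is a \textbf{versal presentation} if it satisfies (P1) and every object of $\X$ over a compact space lifts.
\end{dfn}

Such a morphism is indeed a presentation, because the compact subsets of a space form a $\cgt$-cover. Moreover, every object over a disjoint union of compact spaces lifts, since it can be lifted on each summand separately.

\begin{lem}\label{lem:bound}
Let $\pi:\G\to\X$ be any presentation, and put $\kappa=\max(2^{\aleph_0},|\G_1|)$. For every compact space $T$ and every $x\in\X(T)$, there are a compact space $Q$ with $|Q|\le\kappa$, a map $q:T\to Q$ and an object $\bar x\in\X(Q)$ such that $x\cong q^*\bar x$.
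\end{lem}

\begin{proof}
Choose a cocycle $(g_{ij})$ defining $x$. By Urysohn's lemma and compactness, we may refine its cover to one of the form
$$U_i=\{t\in T:\varphi_i(t)>0\},\qquad i=1,\dots,n,$$
with $\varphi_i:T\to[0,1]$ continuous. Declare $t\sim t'$ if
\begin{itemize}
\item[i)] $\varphi_i(t)=\varphi_i(t')$ for all $i$, so that $t$ and $t'$ lie in the same sets $U_i$, and
\item[ii)] $g_{ij}(t)=g_{ij}(t')$ whenever these are defined.
\end{itemize}
Let $q:T\to Q$ be the topological quotient by this equivalence relation. A class is determined by finitely many real numbers and finitely many elements of $\G_1$, so $|Q|\le\kappa$.

The preimage of an open set under any $\varphi_i$ or $g_{ij}$ is open in $T$ and is a union of classes. Since $[0,1]$ and $\G_1$ are Hausdorff, two inequivalent points lie in disjoint sets of this kind. Hence $Q$ is Hausdorff, and it is compact because $T$ is.

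Each $U_{ij}$ is an open union of classes. Therefore the sets $V_i=q(U_i)$ form an open cover of $Q$ with $q^{-1}(V_i)=U_i$, and each restriction $q:U_{ij}\to V_{ij}$ is a quotient map. By ii), we have $g_{ij}=\bar g_{ij}\circ q$ for continuous maps $\bar g_{ij}:V_{ij}\to\G_1$. These form a cocycle because $q$ is surjective. Take $\bar x$ to be the object it defines.
\end{proof}

\begin{prop}\label{prop:versal}
Every compactly generated stack has a versal presentation whose object space is a disjoint union of compact spaces.
\end{prop}

\begin{proof}
Let $\pi:\G\to\X$ and $\kappa$ be as in Lemma \ref{lem:bound}. Up to homeomorphism there is only a set of compact spaces $Q$ with $|Q|\le\kappa$, and each carries only a set of cocycles on finite open covers. Let $\A_0$ be the disjoint union of these spaces, with one copy of $Q$ for each cocycle. Let $p\in\X(\A_0)$ be the object defined on each summand by its cocycle. By Lemma \ref{lem:bound}, every object of $\X$ over a compact space is isomorphic to a pullback of $p$.

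Let $\A(S)$ be the groupoid whose objects are the maps $u:S\to\A_0$ and whose arrows from $u$ to $v$ are the isomorphisms $u^*p\to v^*p$. The morphism $\A\to\X$ given by $u\mapsto u^*p$ is fully faithful over every space and essentially surjective over every compact space. It remains to show that the sheaf $R$ of arrows of $\A$ is represented by a space, for then $\A$ is a topological groupoid by the Yoneda lemma.

By construction, $\A_0$ has an open cover $(W_\lambda)$ with $p|_{W_\lambda}\cong\pi(a_\lambda)$ for some maps $a_\lambda:W_\lambda\to\G_0$. By (P1), the part of $R$ lying over $W_\lambda\times W_\mu\subseteq\A_0\times\A_0$ is represented by the space
$$W_\lambda\times_{\G_0}\G_1\times_{\G_0}W_\mu .$$
The intersection of two such parts is represented by an open subset of each. So these charts glue to a topological space $\A_1$ over $\A_0\times\A_0$, in which they are the preimages of the sets $W_\lambda\times W_\mu$. Two points of $\A_1$ either have distinct images in $\A_0\times\A_0$ or lie in a common chart, so $\A_1$ is Hausdorff. It is compactly generated because its open charts are. Finally, it represents $R$, because the two sheaves are identified compatibly over an open cover of $\A_0\times\A_0$.
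\end{proof}

\subsection{Morphisms and Limits}\label{sec:limits}

The next lemma is formal. It is a version of the dictionary lemmas of \cite{BX}.

\begin{lem}\label{lem:dict}
Let $\pi:\G\to\X$ be a versal presentation and let $\h$ be a topological groupoid. Composition with $\pi$ is a fully faithful functor
$$\Fun(\h,\G)\to\Hom(\h,\X).$$
It is an equivalence if $\h_0$ is a disjoint union of compact spaces.
\end{lem}

\begin{proof}
By the Yoneda lemma, a continuous functor is the same as a family of functors $\h(S)\to\G(S)$ commuting with pullback, and likewise for natural transformations. The first assertion therefore follows from (P1).

For the second, let $f:\h\to\X$ be a morphism. The object $f(\id_{\h_0})\in\X(\h_0)$ lifts, so there are a map $a:\h_0\to\G_0$ and an isomorphism $\theta:\pi(a)\to f(\id_{\h_0})$. Pulling $\theta$ back along a map $y:S\to\h_0$ gives an isomorphism $\theta_y:\pi(ay)\to f(y)$. Put $F(y)=ay$. For an arrow $h:y\to y'$ of $\h(S)$, use (P1) to define $F(h)$ as the unique arrow $ay\to ay'$ with
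$$\pi(F(h))=\theta_{y'}^{-1}\circ f(h)\circ\theta_y .$$
By uniqueness, $F$ preserves identities and composition and commutes with pullback. So $F$ is a continuous functor, and the $\theta_y$ form an isomorphism $\pi F\cong f$.
\end{proof}

\begin{thm}\label{thm:limits}
Every small weak limit of compactly generated stacks is compactly generated.
\end{thm}

\begin{proof}
By (A2) and (A3), it suffices to treat products and weak fibered products, and these are computed objectwise. Give each stack involved a presentation as in Proposition \ref{prop:versal}. A product of versal presentations is a versal presentation of the product. By Lemma \ref{lem:dict}, a diagram $\X'\to\X\leftarrow\X''$ is induced, up to isomorphism, by continuous functors $\G'\to\G\leftarrow\G''$ between the chosen groupoids. The resulting morphism of weak fibered products
$$\G'\times_{\G}\G''\to\X'\times_{\X}\X''$$
is fully faithful over every space and an equivalence over every compact space, because its three components are. So it is a versal presentation.
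\end{proof}

\subsection{Mapping Stacks}\label{sec:map}

\begin{thm}\label{thm:main}
The mapping stack $\Map(\Y,\X)$ is compactly generated for all compactly generated stacks $\X$ and $\Y$. More precisely, let $\G\to\X$ be a versal presentation, and let $\h\to\Y$ be a presentation in which $\h_0$ is a disjoint union of compact spaces. Then there is a versal presentation
$$\G^{\h}\to\Map(\Y,\X).$$
\end{thm}

\begin{proof}
Such $\G$ and $\h$ exist by Proposition \ref{prop:versal}. For every space $S$, the morphism $S\times\h\to S\times\Y$ satisfies (P1) and (P2), since $\h\to\Y$ does. So \eqref{eq:exp} and (A1) give functors
$$\G^{\h}(S)\cong\Fun(S\times\h,\G)\longrightarrow\Hom(S\times\h,\X)\simeq\Hom(S\times\Y,\X),$$
natural in $S$. By Lemma \ref{lem:dict}, the middle functor is always fully faithful. If $S$ is compact, then $S\times\h_0$ is a disjoint union of compact spaces, and by the same lemma the middle functor is an equivalence.
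\end{proof}

Since $\Map(\Y,\X)$ is an exponential among all stacks by (A2), the bicategory of compactly generated stacks is Cartesian closed.

\subsection{Comparison with Earlier Proofs}\label{sec:comp}

The first proof in \cite{Car} begins by extending Noohi's theorem on compact sources and transferring it from open covers to $\cgt$-covers. It then reaches arbitrary spaces, and finally arbitrary stacks, by writing the source as a colimit. Those two steps need completeness, which is deduced from the fibrant replacement $\mathrm{Fib}(\G)$ of \cite{GH}. None of these reductions occurs above.

The second proof \cite[Theorem 4.9]{Car} is the closest to ours. It presents the mapping stack by $\mathrm{Fib}(\G)^{\h}$. The idea of improving both presentations and then taking the groupoid of functors is due to that proof and to \cite{GH}. Its difficulty lies in the properties of $\mathrm{Fib}(\G)$, which are quoted there. To obtain them, one forms the fat realizations $\|\mathbb{E}\G\|\to\|\G\|$, proves that this map is a principal bundle, and proves that it is universal over paracompact bases. One then shows that its gauge groupoid lies in $\cgh$, is Morita equivalent to $\G$ and is fibrant. Lemma \ref{lem:bound} and Proposition \ref{prop:versal} replace this whole construction, and they involve no geometric realization, homotopy or paracompactness. An atlas with a similar lifting property also appears in \cite[Sections 5 and 6]{NoohiH}, where it comes from the Haefliger--Milnor classifying space and a theorem of Dold.

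The ingredients of the counting argument are classical. The functions $\varphi_i$ and $g_{ij}$ are the data from which one usually writes down a classifying map \cite{Milnor,Dold}. The point of Lemma \ref{lem:bound} is that only the equivalence relation they define on $T$ is needed, so that neither a classifying space nor a bundle over it has to be built. Cutting a class down to a set by a cardinality bound is the solution set argument from Freyd's adjoint functor theorem \cite[Chapter V]{Mac}. A smallness condition also underlies Michael Makkai's proof of Cartesian closedness for anafunctors \cite{Makkai}.

Classifying spaces do give more than is needed here. In particular, they yield the homotopy types constructed in \cite[Sections 4.3 and 4.4]{Car}, which we do not address.

\appendix

\section{Stacks}\label{app}

The following standard facts hold over any site. Here $\Hom$ denotes the groupoid of morphisms of weak presheaves of groupoids.

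\begin{itemize}
\item[(A1)] Let $\mathcal{F}$ be a presheaf of groupoids in which the isomorphisms between any two objects form a sheaf. A morphism from $\mathcal{F}$ to a stack $\X$ is a stackification if and only if it is objectwise fully faithful and locally essentially surjective. In that case, the restriction functor $\Hom(\X,\Z)\to\Hom(\mathcal{F},\Z)$ is an equivalence for every stack $\Z$. See \cite[Tag 02ZM]{Stacks}.
\item[(A2)] Small weak limits of stacks exist and are computed objectwise. For stacks $\X$ and $\Y$, the weak presheaf $S\mapsto\Hom(S\times\Y,\X)$ is a stack, and it is their exponential in the bicategory of stacks.
\item[(A3)] A class of stacks that is closed under equivalences, small products and weak fibered products is closed under all small weak limits. This follows from the duals of \cite[Propositions 4.4.2.6 and 4.4.2.7]{HTT}.
\end{itemize}

\end{document}
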